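\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\Bes}{\mathcal B}
\newcommand{\la}{\lambda}
\newcommand{\dl}{\delta}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}

\title{On the local solvability of semilinear generalized Tricomi equations in mixed type domains:\\ a short proof and a regularity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ruan, Witt and Yin stated that $\partial_t^2u-t^{2l-1}\Delta u=f(t,x,u)$, with $u(0)\in H^s(\R^n)$, $0\le s<n/2$, and a subcritical nonlinearity, has a unique solution in $C([-T_0,T_0],L^{p_0})$, where $p_0=2n/(n-2s)$. We show that this is false as stated: uniqueness needs a condition on the elliptic side, and existence can fail when $s$ exceeds an explicit number $s_*$. For every $s<s_*$ and for all their nonlinearities, we give a short proof of the corrected statement by a single contraction across $t=0$. This covers all $s<n/2$ when $n=2$, and when $n=3$, $l\le2$. In the other cases the one value $s=s_*$ is left open.
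\end{abstract}

\noindent{\bf Keywords:} Generalized Tricomi equation, mixed type, Green function, Littlewood--Paley decomposition, focusing.

\noindent{\bf Mathematics Subject Classification:} 35M10, 35L70.

\section{Introduction}

In [10], Ruan, Witt and Yin studied the mixed type problem
\[
Lu\equiv\partial_t^2u-t^{2l-1}\Delta u=f(t,x,u),\qquad u(0,x)=\varphi(x),\tag{1.1}
\]
where $(t,x)\in\R\times\R^n$, $n\ge2$, $l\in\mathbb N$, and $\varphi\in H^s(\R^n)$ with $0\le s<n/2$. The function $f$ is $C^1$, vanishes for $x$ outside a compact set $E$, and satisfies, locally uniformly in $t$,
\[
|f|\le C(1+|u|)^\mu,\qquad |\partial_uf|\le C(1+|u|)^{\max\{\mu-1,0\}}.\tag{1.2}
\]
With $p_0=\frac{2n}{n-2s}$ and $Q_0=1+\frac{n(2l+1)}2$, the condition on $\mu$ is
\[
0\le\mu\le1,\qquad\text{or}\qquad 1<\mu<p_0\ \text{ and }\ Q_0\le\frac{p_0}{\mu-1}.\tag{1.3}
\]
Theorem 1.1 of [10] asserts that (1.1) then has a unique solution in $C([-T_0,T_0],L^{p_0})$ for some $T_0>0$. (We refer throughout to the arXiv version.)

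That assertion needs two corrections, one to uniqueness and one to existence. Solutions are understood in the sense of distributions. We call a solution on $[-T,T]$ \emph{normalized} if it extends to a bounded continuous function $(-\infty,T]\to L^{p_0}$ with $Lu=\mathbf 1_{\{t>-T\}}f(t,x,u)$. We also set
\[
\kappa=\min\Big\{1,\frac{2l+7}{4l+2}\Big\},\qquad s_*=\frac{n\kappa}{n-1}.
\]

\head{Theorem 1.1.}{\it Assume (1.2)--(1.3) and $s<s_*$. For every sufficiently large $M$ there is $T_0>0$ such that, for $0<T\le T_0$, problem (1.1) has exactly one normalized solution $u\in C([-T,T],L^{p_0}(\R^n))$ with $\sup_{|t|\le T}\|u(t)\|_{L^{p_0}}\le M$.}

\head{Theorem 1.2.}{\it Let $s_*<s<n/2$. There are $\varphi\in H^s(\R^n)$ and $f\in C^\infty$, compactly supported in $x$ and satisfying (1.2) for every $\mu\ge0$, such that (1.1) has no solution in $C([-T,T],L^{p_0}(\R^n))$, normalized or not, for any $T>0$.}

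\head{Remark 1.1.}One has $s_*\ge n/2$ exactly when $n=2$, or $n=3$ and $l\le2$. In these cases Theorem 1.1 contains the whole existence assertion of [10]. In all other cases that assertion is true for $s<s_*$ and false for $s>s_*$. We do not decide the case $s=s_*$.

\head{Remark 1.2.}Without a normalization, uniqueness fails even for $f=0$, $\varphi=0$. Indeed, with $b$ as in \S2, the function $b(t,D)\psi$ is a solution whenever $\hat\psi\in C_0^\infty$. Our normalization follows the construction in [10, \S4], except that the cutoff in $t$ used there is smooth. If $\mu\le1$, then $f$ is globally Lipschitz in $u$, and our uniqueness argument does not need the bound $M$.

\head{Remark 1.3.}Estimates (5.13)--(5.14) of [10] say that the hyperbolic propagators are bounded on every $L^p$, $1<p<\infty$. This would keep the Duhamel integral of a bounded, compactly supported source bounded in $L^{p_0}$, contrary to \S5. The obstruction lies only in $\{t>0\}$; see Remark 4.1.

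\medskip
Beals [1] treated (1.1) for $l=1$, $s>n/2$ and $f$ supported in $\{t\ge0\}$. The Cauchy problem in $\{t\ge0\}$ is studied in [13], [3] and [11]. Most of [10] is devoted to weighted $W^{2,p}$ estimates in $\{t\le0\}$, based on the Calder\'on--Zygmund theory of Hong and Li [4]. These feed an iteration with nine cases, whose result is glued to a solution in $\{t\ge0\}$. We know of no earlier correction or shorter proof.

Our proof estimates no second derivatives and needs no gluing. We write one Green function for both regions. At frequency $\la$ it is a half-wave operator times a scalar weight, and integrating the weight in time gives a negative power of $\la$, so the frequencies can be summed by the triangle inequality.

Several ingredients are borrowed. The Bessel representation for $t<0$ is that of [4] and [10]. The symbol bounds for $t>0$ and the dyadic kernel bound are used in [13], [3] and [11]. The loss $(n-1)(\frac12-\frac1q)$ is the one found by Peral [9] and Miyachi [7] for the wave equation. Contracting a ball of a strong norm in a weak metric is Kato's device [5]. Placing infinitely many concentrating waves in disjoint balls is a familiar way to prove ill-posedness; see Lebeau [6].

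The Green function is constructed in \S2 and estimated in \S3. Theorem 1.1 is proved in \S4, and Theorem 1.2 in \S5.

\section{Preliminaries and the Green function in the mixed type domain}

Write $p=p_0$, $Q=Q_0$ and $\|\cdot\|_q=\|\cdot\|_{L^q(\R^n)}$, and put
\[
\dl=\frac2{2l+1},\qquad\gamma=\frac{1-\dl}2,\qquad R(t)=\dl|t|^{1/\dl},\qquad\sigma(q)=(n-1)\Big(\frac12-\frac1q\Big).
\]
Then $\kappa=\min\{1,2\dl+\gamma\}$, $Q=1+n/\dl\ge4$ and $n/Q<\dl$. The condition $s<s_*$ means $\sigma(p)<\kappa$. We always take $0<T\le1$ and $J=(-\infty,T]$, and $C_b$ denotes bounded continuous functions.

Let $A,B$ be the solutions of $v''+z^{2l-1}v=0$ with
\[
A(0)=1,\quad A(-\infty)=0,\qquad B(0)=0,\quad B'(0)=1.
\]
Thus $AB'-A'B=1$. Put $y=R(z)$. For $z<0$, $A$ and $B$ are nonzero multiples of $|z|^{1/2}K_{\dl/2}(y)$ and $|z|^{1/2}I_{\dl/2}(y)$. For $z>0$ they are combinations of $z^{1/2}H^{(1,2)}_{\dl/2}(y)$. The classical expansions of Bessel functions, which may be differentiated [8, Chapter 7], give
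\[
\begin{gathered}
A=e^{-y}S(y),\quad B=e^{y}S(y)\quad(z<0),\\
A,\,B=e^{iy}S(y)+e^{-iy}S(y)\quad(z>0).
\end{gathered}\tag{2.1}
\]
Here each $S$ is a possibly different function with $|(y\partial_y)^jS(y)|\le C_j(1+y)^{-\gamma}$ for all $j$. Near $y=0$ this holds because $A,B$ are smooth and $y\partial_y=\dl z\partial_z$. The leading terms of the expansions give $|B|\ge ce^yy^{-\gamma}$ for $z\le-1$, and
\[
A(z')B(z)-A(z)B(z')=(zz')^{-\gamma/\dl}\big(\sin(R(z)-R(z'))+o(1)\big)\tag{2.2}
\]
as $z,z'\to+\infty$.

The functions $a(t,\xi)=A(t|\xi|^\dl)$ and $b(t,\xi)=|\xi|^{-\dl}B(t|\xi|^\dl)$ solve $v''+t^{2l-1}|\xi|^2v=0$ and have Wronskian $1$. Since $b$ has Cauchy data $(0,1)$, it is smooth in $(t,\xi)$. Since $a$ is bounded,
\[
u_0(t)\equiv a(t,D)\varphi\in C_b(J,H^s),\qquad Lu_0=0,\qquad u_0(0)=\varphi.
\]
Suppressing $\xi$ on the right, define
\[
G(t,\tau,\xi)=\begin{cases}
a(\min\{t,\tau\})\,b(\max\{t,\tau\}),&\tau<0,\\
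a(\tau)b(t)-a(t)b(\tau),&0\le\tau\le t,\\
0,&\text{otherwise},
\end{cases}
\]
and let $\G F(t)=\int_{-T}^TG(t,\tau,D)F(\tau)\,d\tau$ for $t\in J$.

\head{Lemma 2.1.}{\it For $t\le1$ and $|\tau|\le1$,
\[
|G(t,\tau,\xi)|\le C(1+|\xi|)^{-\dl}.\tag{2.3}
\]
If $F\in L^\infty([-T,T],H^{-\dl})$, then $\G F\in C_b(J,L^2)$, $L\G F=\mathbf 1_{\{t>-T\}}F$, $\G F(0)=0$, and}
\[
\sup_t\|\G F(t)\|_2\le CT\sup_\tau\|F(\tau)\|_{H^{-\dl}}.\tag{2.4}
\]

\head{Proof.}For $|\xi|\ge1$, (2.3) follows from (2.1), because a growing exponential from $b$ is always offset by the decaying one from $a$. For $|\xi|\le1$ it holds because $b$ is evaluated only at times in $[-1,1]$. As a function of $t$, $G$ is continuous and vanishes at $0$. It solves the ordinary differential equation for $t\ne\tau$, and its derivative jumps by $1$ at $t=\tau$. Plancherel's theorem and dominated convergence give the rest.\done

\head{Lemma 2.2.}{\it Let $v$ be continuous in $t$ with values in $L^2+L^p$, with $Lv=0$ and $v(0)=0$.

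(i) If $v$ is defined and bounded on $J$, then $v=0$.

(ii) If $v$ is defined on $[-T,T]$, then $\|v(t)\|_p\le C_v\,t$ for $0\le t\le T$.}

\head{Proof.}The Fourier transform $\hat v$ solves an ordinary differential equation in $t$ with coefficients smooth in $(t,\xi)$. Its Wronskians with smooth solutions are independent of $t$, so $\hat v(t)=b(t,\cdot)\psi$ for a fixed distribution $\psi$. Note that $b(t,\xi)\ne0$ for $t<0$.

(i) By (2.1) and the lower bound for $B$, $1/b(t,\cdot)\to0$ in $C^\infty(\R^n\setminus0)$ as $t\to-\infty$. Hence $\psi=\hat v(t)/b(t,\cdot)$ is supported at the origin. So $v(t)$ is a polynomial in $L^2+L^p$, and it vanishes.

(ii) We have $\hat v(t)=b(t,\cdot)\,b(-T,\cdot)^{-1}\hat v(-T)$. Here $b(-T,\cdot)^{-1}$ is a Schwartz function, and for $0\le t\le T$ each $\xi$-derivative of $b(t,\xi)$ is bounded by $t$ times a polynomial. Apply Young's inequality.\done

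\section{Dyadic estimates for the generalized Tricomi equation}

Let $1=\sum P_\la$, $\la=1,2,4,\dots$, be a radial Littlewood--Paley decomposition, where $P_\la$ localizes to $\la/2\le|\xi|\le2\la$ for $\la\ge2$. We use Bernstein's inequality $\|P_\la F\|_r\le C\la^{n(1/q-1/r)}\|P_\la F\|_q$ for $q\le r$, and the Besov norm
\[
\|W\|_{\Bes^\alpha_q}=\sum_\la\la^\alpha\|P_\la W\|_q.
\]
For $0<\alpha<1$ one has [2, Theorem 6.2.5]
\[
\|W\|_{\Bes^\alpha_q}\simeq\|W\|_q+\int_{\R^n}\|W(\cdot+h)-W\|_q\,|h|^{-n-\alpha}\,dh.\tag{3.1}
\]
In this section $2\le q\le r<\infty$ and $d=\frac1q-\frac1r$. The first estimate below is classical. The second saves a factor $\la^d$ when $F$ has a slightly regular majorant, which prevents $F$ from concentrating near a sphere.

\head{Lemma 3.1.}{\it Let $U=e^{i\rho|D|}\beta(|D|/\la)$, where $\rho\in\R$ and $\beta$ lies in a bounded set of smooth functions supported in $[\frac12,2]$. Put $\Lambda=1+\la|\rho|$. Then}
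\begin{align*}
\|UF\|_r&\le C\Lambda^{\sigma(q)}\la^{nd}\|F\|_q,\tag{3.2}\\
\|UF\|_r&\le C\Lambda^{\sigma(q)}\la^{(n-1)d}\|W\|_{\Bes^d_q}\qquad\text{if }|F|\le W.\tag{3.3}
\end{align*}

\head{Proof.}The convolution kernel $K$ of $U$ satisfies
\[
|K(x)|\le C\la^n\Lambda^{-\frac{n-1}2}\big(1+\la\big||x|-|\rho|\big|\big)^{-n-1}.\tag{3.4}
\]
To see this, scale to $\la=1$. The Fourier transform of surface measure on the unit sphere is $\sum_\pm e^{\pm i|x|}c_\pm(|x|)$, with symbols $c_\pm$ of order $-\frac{n-1}2$ [12, \S1.2]. Radial integration by parts gives
\[
|K(x)|\le C(1+|x|)^{-\frac{n-1}2}\big(1+\big||x|-|\rho|\big|\big)^{-2n},
\]
and (3.4) follows from $1+|\rho|\le(1+|x|)(1+||x|-|\rho||)$.

By (3.4), $\|K\|_1\le C\Lambda^{(n-1)/2}$. Interpolating the resulting $L^\infty$ bound with the $L^2$ bound gives $\|U\|_{q\to q}\le C\Lambda^{\sigma(q)}$. Bernstein's inequality yields (3.2).

For (3.3), let $\eta_\nu(x)=\nu^n(1+\nu|x|)^{-n-1}$ for dyadic $\nu$. By frequency localization, $|P_\nu W|\le C\eta_\nu*|P_\nu W|$. Hence $F=\omega\sum_\nu\eta_\nu*|P_\nu W|$ for a function $\omega$ with $|\omega|\le C$. The integral of $\eta_\nu$ over any sphere is at most $C\nu$. So (3.4), in polar coordinates, gives $|K|*\eta_\nu\le C\nu\la^{n-1}\Lambda^{-(n-1)/2}$. The linear operator $U_\nu h=U(\omega\,(\eta_\nu*h))$ therefore satisfies
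\[
\|U_\nu\|_{2\to2}\le C,\qquad\|U_\nu\|_{\infty\to\infty}\le C\Lambda^{\frac{n-1}2},\qquad\|U_\nu\|_{1\to\infty}\le C\nu\la^{n-1}\Lambda^{-\frac{n-1}2}.
\]
The Riesz--Thorin theorem, with weights $\frac2r$, $1-\frac1q-\frac1r$ and $d$, gives $\|U_\nu\|_{q\to r}\le C\Lambda^{\sigma(q)}(\nu\la^{n-1})^d$. Take $h=|P_\nu W|$ and sum over $\nu$.\done

\head{Theorem 3.2.}{\it Let $\Gamma(q)=\min\{2\dl,\kappa-\sigma(q)\}$. For $\la\ge2$ and $t\in J$,
\begin{align*}
\|P_\la\G F(t)\|_r&\le C\la^{nd-\Gamma(q)}\sup_\tau\|F(\tau)\|_q,\tag{3.5}\\
\|P_\la\G F(t)\|_r&\le C\la^{(n-1)d-\Gamma(q)}\sup_\tau\|W(\tau)\|_{\Bes^d_q}\qquad\text{if }|F|\le W,\tag{3.6}
\end{align*}
with $C$ independent of $T$. For $t\le0$, one may replace $\Gamma(q)$ by $2\dl$.}

\head{Proof.}Put $Y(t)=1+\la R(t)$, and note that $R(t|\xi|^\dl)=R(t)|\xi|$. By (2.1), $P_\la G(t,\tau,D)$ is $\la^{-\dl}m(\tau)$ times a sum of at most four operators $U$ as in Lemma 3.1, where
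\[
\begin{array}{lll}
m(\tau)=e^{-\la|R(t)-R(\tau)|/4},&\rho=0,&\text{if }\tau<0,\ t\le0,\\[2pt]
m(\tau)=Y(t)^{-\gamma}e^{-\la R(\tau)/4},&\rho=\pm R(t),&\text{if }\tau<0<t,\\[2pt]
m(\tau)=Y(t)^{-\gamma}Y(\tau)^{-\gamma},&\rho=\pm R(t)\pm R(\tau),\quad&\text{if }0<\tau<t.
\end{array}\tag{3.7}
\]
By Lemma 3.1 it suffices to bound $I=\la^{-\dl}\int m(\tau)\Lambda^{\sigma(q)}\,d\tau$.

If $t\le0$, then $\Lambda=1$ and $|R(t)-R(\tau)|\ge R(t-\tau)$. Since $\int_\R e^{-\la R(\tau)/4}d\tau=C\la^{-\dl}$, we get $I\le C\la^{-2\dl}$.

If $t>0$, then $\Lambda\le2Y(t)$. Since $\gamma\ne\dl$,
\[
\int_0^tY(\tau)^{-\gamma}\,d\tau\le C\la^{-\dl}Y(t)^{\max\{\dl-\gamma,0\}}.
\]
Now $\max\{\dl-\gamma,0\}-\gamma=2\dl-\kappa$ and $1\le Y(t)\le2\la$. Hence
$I\le C\la^{-2\dl}Y(t)^{2\dl-\kappa+\sigma(q)}\le C\la^{-\Gamma(q)}$.\done

\section{Proof of Theorem 1.1}

Condition (1.3) implies $\mu\le1+p/Q$, and (1.2) persists when $\mu$ is increased. We therefore take $\mu=1+p/Q$, and abbreviate $f(t,\cdot,u)$ to $f(u)$.

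Let $|t|\le1$ and $\|u\|_p,\|v\|_p\le M$. Then $(1+|u|+|v|)^{\mu-1}$ is bounded in $L^Q(E)$. Since $n/Q<\dl$, we have $L^{2Q/(Q+2)}\subset H^{-\dl}$. H\"older's inequality gives
\[
\|f(u)-f(v)\|_{H^{-\dl}}\le C_M\|u-v\|_{L^2(E)},\qquad\|f(u)\|_{H^{-\dl}}\le C_M.\tag{4.1}
\]
This will give a contraction in $L^2$. The next lemma supplies an invariant ball.

\head{Lemma 4.1.}{\it Let $\sigma(p)<\kappa$. There are $\varepsilon>0$ and a space $X\supset H^s$, equal to $L^p$ or to $L^p\cap\Bes^\alpha_r$ with $r>2$ and $0<\alpha<1$, such that $\sup_{|t|\le T}\|u(t)\|_X\le M$ implies}
\[
\sup_{t\in J}\|P_\la\G f(u)(t)\|_X\le C_M\la^{-\varepsilon}\qquad(\la\ge2).
\]

\head{Proof.}{\bf Case 1: $\sigma(p)+1/Q<\kappa$.} Take $X=L^p$ and $\frac1q=\frac1p+\frac1Q$, so that $\|f(u)\|_q\le C_M$. If $q<2$, then (2.3) and Bernstein's inequality give the bound $C_M\la^{n/Q-\dl}$. If $q\ge2$, then (3.5) with $r=p$ gives the exponent
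\[
\frac nQ-\Gamma(q)=\max\Big\{\frac nQ-2\dl,\ \sigma(p)+\frac1Q-\kappa\Big\}<0.
\]

\noindent{\bf Case 2: $\sigma(p)+1/Q\ge\kappa$.} Here $n\ge3$, because for $n=2$ we have $\sigma(p)+1/Q<(1+\dl)/2<\kappa$. Take $X=L^p\cap\Bes^\alpha_r$, where
\[
\alpha=\frac{n-1}{(n-2)Q},\qquad\frac1r=\frac1p+\frac\alpha{n-1},\qquad\frac1q=\frac1p+\alpha=\frac1r+\frac1Q.
\]
Since $n\ge3$ and $\dl\le\frac23$,
\[
(n-1)\alpha+\frac1Q\le\frac{n+2}Q=\frac{(n+2)\dl}{n+\dl}<\min\{1,2\dl\}\le\kappa.\tag{4.2}
\]
Thus $\alpha<1$ and $\sigma(q)=\sigma(p)-(n-1)\alpha>0$, so $2<q<r<p$. Bernstein's inequality gives $\|P_\la h\|_r\le C\la^{-n\alpha/(n-1)}\|h\|_{H^s}$, whence $H^s\subset X$.

Choose $0\le\chi\in C_0^\infty$ with $\chi=1$ on $E$. Then $|f(u)|\le W\equiv C(\chi+|u|^\mu)$. By (3.1) and H\"older's inequality,
\[
\|W\|_{\Bes^\alpha_q}\le C+C\|u\|_p^{\mu-1}\|u\|_{\Bes^\alpha_r}\le C_M.
\]
Apply (3.6) with target $L^p$, where $d=\alpha$, and with target $L^r$, where $d=1/Q<\alpha$. Since $\alpha+(n-1)/Q=(n-1)\alpha$, we obtain
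\[
\|P_\la\G f(u)(t)\|_p+\la^\alpha\|P_\la\G f(u)(t)\|_r\le C_M\la^{(n-1)\alpha-\Gamma(q)}.
\]
The exponent equals $\max\{(n-1)\alpha-2\dl,\ \sigma(p)-\kappa\}$, which is negative by (4.2) and the hypothesis.\done

\head{Proof of Theorem 1.1.}Let $M\ge1+\sup_{t\le1}\|u_0(t)\|_X$, and set
\[
\mathcal M=\{u\in C_b(J,L^2):\ \|u(t)\|_X\le M\text{ for all }t\},\qquad\mathcal Tu=u_0+\G f(u).
\]
The set $\mathcal M$ contains $u_0$, and it is closed in $C_b(J,L^2)$ by Fatou's lemma.

Let $u\in\mathcal M$. By (2.4), (4.1) and Bernstein's inequality, $P_\la\G f(u)$ lies in $C_b(J,X)$ with norm at most $C_MT\la^n$. Together with Lemma 4.1, this shows that $\sum_\la P_\la\G f(u)$ converges in $C_b(J,X)$, and that
\[
\sup_t\|\G f(u)(t)\|_X\le C_M\sum_\la\min\{T\la^n,\la^{-\varepsilon}\}\longrightarrow0\qquad(T\to0).
\]
So for small $T$, $\mathcal T$ maps $\mathcal M$ into $\mathcal M\cap C_b(J,L^p)$. By (2.4) and (4.1),
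\[
\sup_t\|\mathcal Tu-\mathcal Tv\|_2\le C_MT\sup_t\|u-v\|_2.\tag{4.3}
\]
If also $C_MT\le\frac12$, then $\mathcal T$ has a fixed point $u$, which is a normalized solution.

Let $v$ be any normalized solution with $\sup_{|t|\le T}\|v(t)\|_p\le M$. Lemma 2.2(i), applied to $v-\mathcal Tv$, gives $v=\mathcal Tv\in C_b(J,L^2)$. Estimate (4.3) uses only the $L^p$ bounds on $[-T,T]$, so $v=u$.\done

\head{Remark 4.1.}For $t\le0$, $\G F(t)$ involves only $\tau<0$, and the gain in (3.5) is $2\dl$. The argument of Case 1 then works for every $p$. Hence a solution in $C([-T,0],L^{p_0})$ exists for all $0\le s<n/2$.

\section{Proof of Theorem 1.2}

Now $\sigma(p)>\kappa$. We first construct a wave that is concentrated near a line segment at time $t_0$ and spread over a ball at times near $0$. The function
\[
\dl'\mapsto\sigma(p)-1-\dl'(1-\gamma/\dl)
\]
equals $\sigma(p)-1$ at $\dl'=0$ and $\sigma(p)-2\dl-\gamma$ at $\dl'=\dl$. So we can fix $\dl'\in(0,\dl)$ where it is positive. Put
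\[
\theta=\la^{-\dl'},\qquad N=\la^{\sigma(p)-1}\theta^{-\gamma/\dl}.
\]
As $\la\to\infty$, we have $\theta\to0$, $\theta\la^\dl\to\infty$ and $\theta N\to\infty$.

\head{Lemma 5.1.}{\it Let $0<t_0\le1$ and $\Omega'=\{|x|\le6R(t_0)\}$. There is $C_0\ge1$, depending on $t_0$, with the following property. For all large $\la$ there is a real Schwartz function $g$ with $\|g\|_{p'}\le C_0$ such that $w(\tau)=G(t_0,\tau,D)g$ satisfies}
\begin{gather*}
\|w(\tau)\|_{L^1(\R^n\setminus\Omega')}\le1\qquad(0<\tau<t_0),\tag{5.1}\\
\|w(\tau)\|_\infty\le C_0N,\qquad\|w(\tau)\|_{L^2(\Omega')}\ge N/C_0\qquad(\theta\le\tau\le4\theta).\tag{5.2}
\end{gather*}

\head{Proof.}Write $R_0=R(t_0)$ and $\eta=(\eta_1,\eta')$. Fix a nonzero smooth function $\beta(\eta)=\beta_1(\eta_1)\beta_2(\eta')$ supported in $|\eta-e_1|\le\frac12$, and let
\[
\hat g(\xi)=\la^{\sigma(p)-n/2}\,e^{iR_0\xi_1^2/\la}\,\beta(\xi/\la).
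\]
Stationary and nonstationary phase in $\xi_1$ [12, \S1.1] give
\[
|g(x)|\le C\la^{\sigma(p)+\frac{n-1}2}(1+|x_1|)^{-2}|\check\beta_2(\la x')|,
\]
so $\|g\|_{p'}\le C$. By (3.7), $w(\tau,x)$ is $\la^{\sigma(p)-\dl}Y(t_0)^{-\gamma}Y(\tau)^{-\gamma}$ times a sum of four integrals
\[
\la^{n/2}\int e^{i\la(x\cdot\eta+\Psi(\eta))}\tilde\beta(\eta)\,d\eta,\qquad\Psi=R_0\eta_1^2+\rho|\eta|,\quad\rho=\pm R_0\pm R(\tau).\tag{5.3}
\]
The amplitudes $\tilde\beta$ are bounded in $C^\infty$ and supported in $\operatorname{supp}\beta$. There $|\nabla\Psi|\le5R_0$, so outside $\Omega'$ integration by parts gives $|w|\le C_j(\la|x|)^{-j}$ for every $j$. This proves (5.1).

Let $\theta\le\tau\le4\theta$. The factor in front of (5.3) is then comparable to $N$, and $R_0/2\le|\rho|\le2R_0$. On $\operatorname{supp}\beta$,
\[
\det\Psi''=2R_0\,\frac{\eta_1^2}{|\eta|^2}\Big(\frac\rho{|\eta|}\Big)^{n-1}
\]
is bounded away from zero. By stationary phase, (5.3) is bounded uniformly in $x$, so $\|w(\tau)\|_\infty\le CN$. By (2.2), on $\operatorname{supp}\hat g$,
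\[
G(t_0,\tau,\xi)=|\xi|^{-1}(t_0\tau)^{-\gamma/\dl}\big(\sin((R_0-R(\tau))|\xi|)+o(1)\big).
\]
Plancherel's theorem and the Riemann--Lebesgue lemma give $\|w(\tau)\|_2\ge cN$, and the part outside $\Omega'$ is negligible.

Finally, replace $g$ by $\operatorname{Re}g$. Since $G$ is real and even in $\xi$, this replaces $w$ by $\operatorname{Re}w$. It halves $\|w(\tau)\|_2^2$, because $\hat w$ is supported in $\{\xi_1>0\}$.\done

\head{Proof of Theorem 1.2.}{\bf Step 1. The data.} Let $\varphi$ be real, compactly supported, smooth away from $0$, and equal to $|x|^{-\varepsilon}$ near $0$, where $0<\varepsilon<n/2-s$. Then $\varphi\in H^s$. Put
\[
\omega(\tau)=\tau+\|u_0(\tau)-\varphi\|_2,
\]
which tends to $0$ as $\tau\downarrow0$. For $k\ge1$, choose disjoint open balls $\Omega_k\subset\{|x|<1\}$ on which $\varphi\ge k+2$, with radii $7R(t_k)$, where $0<t_k\le1$ and $t_k\to0$.

Apply Lemma 5.1 with $t_0=t_k$, translated to the center of $\Omega_k$. We obtain $\Omega_k'\subset\Omega_k$, a constant $C_k$, and $g_k,w_k,\theta_k,N_k$ depending on $\la=\la_k$. Since $C_k$ does not depend on $\la_k$, we can take $\la_k$ so large that $4\theta_k<t_k$ and
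\[
\theta_kN_k\ge2(k+1)C_k^4,\qquad\omega(\tau)^2\le\frac1{2kC_k^4}\quad(0\le\tau\le4\theta_k).\tag{5.4}
\]
Let $\chi_k\in C_0^\infty((\theta_k,4\theta_k)\times\Omega_k)$ equal $1$ on $[2\theta_k,3\theta_k]\times\Omega_k'$. Let $\zeta\in C^\infty(\R)$ equal $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Both take values in $[0,1]$. Define
\[
f(t,x,u)=\sum_{k\ge1}\chi_k(t,x)\,\frac{w_k(t,x)}{C_kN_k}\,\zeta(u-k).
\]
For bounded $u$ only finitely many terms are nonzero, so $f\in C^\infty$. The balls are disjoint, so $|f|\le1$ and $|\partial_uf|\le C$. Also $f=0$ for $|x|\ge1$ and for $t\le0$.

\medskip\noindent{\bf Step 2. Nonexistence.} Suppose $u\in C([-T,T],L^p)$ solves (1.1), and put $F=f(t,x,u)$. By (2.3), $\|\G F(t)\|_2\le Ct$ for $t\ge0$. Lemma 2.2(ii), applied to $u-u_0-\G F$, now gives a constant $C_u$ with
\[
\|\G F(t)\|_p\le C_u,\qquad\|u(t)-\varphi\|^2_{L^2(|x|<1)}\le C_u\,\omega(t)^2\qquad(0\le t\le T).\tag{5.5}
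\]
Take $k>C_u$ with $t_k<T$. On $(0,t_k)\times\Omega_k$ we have $Fw_k\ge0$. For $2\theta_k\le\tau\le3\theta_k$, the set $\{x\in\Omega_k:u(\tau,x)<k+1\}$ has measure at most $1/(2C_k^4)$, by (5.4) and (5.5). On the rest of $\Omega_k'$ we have $Fw_k=w_k^2/(C_kN_k)$. For these $\tau$, (5.2) therefore yields
\[
\int_{\Omega_k}Fw_k\,dx\ge\frac1{C_kN_k}\Big(\frac{N_k^2}{C_k^2}-\frac{C_k^2N_k^2}{2C_k^4}\Big)=\frac{N_k}{2C_k^3}.
\]
Using (5.1) and $|F|\le1$ outside $\Omega_k$, and then (5.4), we conclude that
\[
C_k\|\G F(t_k)\|_p\ge\int\G F(t_k)\,g_k\,dx=\int_0^{t_k}\!\!\int Fw_k\,dx\,d\tau\ge\frac{\theta_kN_k}{2C_k^3}-1\ge kC_k.
\]
Since $k>C_u$, this contradicts (5.5).\done

\end{document}
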